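\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\shape}{\mathrm{shape}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ext}{\mathrm{ext}}
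\newcommand{\cell}[3]{\draw[black!45] (#2-.5,-#1-.5) rectangle (#2+.5,-#1+.5); \node at (#2,-#1) {$#3$};}

\begin{document}

\title{Parabolic cosets and character evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\symm_\mu = \symm_{\mu_1} \times \cdots \times \symm_{\mu_r}$ be a parabolic subgroup of $\symm_n$ and let $w \in \symm_n$. We give a signed ribbon tableau rule for the sum of an irreducible character $\chi^\lambda$ over the coset $w \symm_\mu$. This solves a problem of Hamaker and Rhoades, who treated the case $\mu = (1^k,n-k)$. Their rule, Young's rule, and the Murnaghan--Nakayama rule are special cases of ours.

We also extend their stability theorem. When one block of $\mu$ grows, a single finite set of tableaux computes every evaluation, and we lower the threshold for polynomiality to one which is best possible in general. When all blocks vary, the normalized evaluations obey a Kostant-type formula whose number of terms is independent of $n$. They are polynomial in $(\lambda,\mu)$ on each closed chamber of a hyperplane arrangement which depends only on $r$, with a sharp bound on the degree.
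\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Let $\mu = (\mu_1, \dots, \mu_r)$ be a sequence of nonnegative integers with sum $n$. Cut $[n] := \{1, \dots, n\}$ into consecutive intervals $B_1, \dots, B_r$ of sizes $\mu_1, \dots, \mu_r$, called {\em blocks}. The {\em parabolic subgroup} $\symm_\mu \subseteq \symm_n$ consists of the permutations which preserve every block, and $[\symm_\mu]_+ \in \CC[\symm_n]$ is the sum of its elements. Given $w \in \symm_n$ and a partition $\lambda \vdash n$ with irreducible character $\chi^\lambda$, we study the evaluation
\begin{equation}
\label{eq:coset-sum}
\chi^\lambda(w \cdot [\symm_\mu]_+) = \sum_{g \, \in \, \symm_\mu} \chi^\lambda(wg).
\end{equation}

Two extreme cases are classical. For $\mu = (1^n)$ the sum is $\chi^\lambda(w)$, which the Murnaghan--Nakayama rule computes. For $w = 1$, Young's rule gives $\mu_1! \cdots \mu_r!$ times the Kostka number $K_{\lambda,\mu}$. Hamaker and Rhoades \cite{HR} treated $\mu = (1^k,n-k)$, where a coset is the set of extensions of a partial permutation of size $k$. Their main theorem \cite[Thm.~1.2]{HR} evaluates \eqref{eq:coset-sum} by a signed count of ribbon tilings, and shows that one finite set of tilings suffices for all $n \geq 2k$. They asked for a combinatorial rule for arbitrary $\mu$ \cite[Problem~8.1]{HR}.

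Celano and Rhoades \cite{CR} recently identified the symmetric functions behind the rule of \cite{HR} with the forgotten basis, which ties that rule to the inverse Kostka matrix \cite{ER}. They used it to evaluate \eqref{eq:coset-sum} for $r = 2$, a case which is also governed by the eigenvalues of the Johnson scheme \cite{Delsarte}. In another direction, the sums \eqref{eq:coset-sum} in which $w$ is a cycle meeting each block at most once appear in the work of Dunkl and Gorin \cite{DG} on Heckman--Polychronakos operators. Dunkl \cite{Dunkl} computed these when $\lambda$ is a hook.

We give a rule for all $\lambda$, $\mu$, and $w$. Its input is the $r \times r$ matrix $M = M(w,\mu)$ with entries
\begin{equation}
\label{eq:matrix}
M_{uv} := \# \{ a \in B_u \,:\, w(a) \in B_v \}.
\end{equation}
The objects being counted are {\em excursion tableaux} (Definition~\ref{def:tableau}). These are ribbon tableaux whose boxes hold letters from $[r]$. Each ribbon spells a closed walk which starts at its largest letter, and a matrix $M(T)$ records the steps of all the walks in $T$. An example is shown on the left of Figure~\ref{fig:tableau}.

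\begin{theorem}
\label{thm:intro-rule}
{\em (Theorem~\ref{thm:rule})}
Let $\symm_\mu \subseteq \symm_n$ be any parabolic subgroup, let $w \in \symm_n$, and let $M = M(w,\mu)$. For all $\lambda \vdash n$ we have
\[
\chi^\lambda(w \cdot [\symm_\mu]_+) = \prod_{u,v} M_{uv}! \cdot \sum_T \sign(T),
\]
where $T$ ranges over excursion tableaux of shape $\lambda$ with $M(T) = M$.
\end{theorem}

Excursion tableaux become semistandard tableaux when $w = 1$ and standard ribbon tableaux when $\mu = (1^n)$. For $\mu = (1^k,n-k)$ they give the rule of Hamaker and Rhoades.

Our second result is about stability. Fix the off-diagonal entries of $M$. Their sum $e$ is the number of elements which $w$ sends to a different block. Let the block sizes vary, and put
\[
\Phi(\lambda,\mu) := \frac{\chi^\lambda(w \cdot [\symm_\mu]_+)}{M_{11}! \cdots M_{rr}!}.
\]
This vanishes unless $\lambda$ dominates the decreasing rearrangement of $\mu$. We call the cone cut out by this condition the {\em Kostka cone}. For a partition $\rho$, write $\rho[n] := (n - |\rho|, \rho_1, \rho_2, \dots)$.

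\begin{theorem}
\label{thm:intro-stability}
{\em ($\subset$ Theorems~\ref{thm:one-block}, \ref{thm:kostant}, and \ref{thm:chambers})}
\begin{enumerate}
\item Fix $\mu_1, \dots, \mu_{r-1}$ with sum $k$. One finite set of tableaux, each with at most $2k$ boxes, computes $\Phi(\lambda,\mu)$ for all $n$ and all $\lambda \vdash n$. For $|\rho| \leq k$, the value $\Phi(\rho[n],\mu)$ is a polynomial in $n$ of degree at most $k - |\rho|$ as soon as $n \geq k + \rho_1$. This threshold cannot be lowered in general.
\item Let $\lambda$ and all of $\mu_1, \dots, \mu_r$ vary. There is an explicit formula for $\Phi(\lambda,\mu)$ whose number of terms is independent of $\lambda$ and $\mu$. The hyperplanes
\[
\sum_{i \, \in \, I} \lambda_i = \sum_{j \, \in \, J} \mu_j \qquad (I,J \subset [r], \ \ 0 < \# I = \# J < r)
\]
cut the Kostka cone into chambers. On the closure of each chamber, $\Phi$ is a polynomial in $(\lambda,\mu)$ of degree at most $e + \binom{r-1}{2}$. For every choice of the off-diagonal entries, this degree is attained on some chamber.
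\end{enumerate}
\end{theorem}

Part (1) is stronger than \cite[Thm.~6.7]{HR} even for partial permutations, since it replaces the hypothesis $n \geq 2k$ by $n \geq k + \rho_1$. Part (2) needs no largeness hypothesis, and its chambers do not depend on $w$. For $e = 0$ it reduces to Kostant's multiplicity formula \cite{Kostant} and the piecewise polynomiality of Kostka numbers, for which see Billey, Guillemin, and Rassart \cite{BGR}.

Both theorems start from the classical fact that the numbers \eqref{eq:coset-sum} are, up to factorials, the coefficients of the Schur function of a generic matrix \cite{Littlewood, GJ}. For Theorem~\ref{thm:intro-rule} we factor the generating function of these Schur functions into $r$ pieces, and expand each piece with the Lindstr\"om--Gessel--Viennot lemma. Part (1) of Theorem~\ref{thm:intro-stability} adapts the frozen-tropical decomposition of \cite{HR}. For part (2) we expand around the diagonal matrices by residues, and then apply a theorem of Dahmen--Micchelli and Szenes--Vergne on vector partition functions.

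{\bf Section~\ref{sec:Background}} collects the results which we quote. {\bf Section~\ref{sec:Cosets}} attaches a symmetric function to each parabolic coset and factors their generating function. In {\bf Section~\ref{sec:Rule}} we define excursion tableaux and prove Theorem~\ref{thm:intro-rule}. Theorem~\ref{thm:intro-stability} is proven in {\bf Section~\ref{sec:Stability}}, and {\bf Section~\ref{sec:Conclusion}} lists some questions which remain.

\section{Background}
\label{sec:Background}

\subsection{Combinatorics}
For $\gamma \in \RR^r$ and $J \subseteq [r]$ we write $\gamma_J := \sum_{j \in J} \gamma_j$ and $|\gamma| := \gamma_{[r]}$. If $\gamma$ is a vector or matrix of nonnegative integers, $\gamma!$ is the product of the factorials of its entries. The coefficient of a monomial $\mathbf{m}$ in a series $F$ is denoted $[\mathbf{m}] \, F$.

Young diagrams are drawn in English notation. The box in row $i$ and column $j$ lies on {\em diagonal} $j - i$. A {\em ribbon} is a connected skew shape with no $2 \times 2$ square. Its southwest end is its {\em tail}, and its {\em sign} is $(-1)^h$ if it meets $h+1$ rows. A {\em standard ribbon tableau} of shape $\lambda/\rho$ is a chain of partitions from $\rho$ to $\lambda$ whose successive differences are ribbons. Its sign is the product of the signs of these ribbons.

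We encode a partition $\rho$ with at most $N$ rows by placing {\em beads} at the integers $\rho_i - i + 1$ for $1 \leq i \leq N$. The following is standard; see \cite[\S 2.7]{JK}.

\begin{lemma}
\label{lem:beads}
Among partitions with at most $N$ rows, adding a ribbon of size $j$ is equivalent to moving one bead from a position $c$ to a vacant position $c + j$. Read from its tail, the ribbon has one box on each of the diagonals $c, c+1, \dots, c+j-1$. Its sign is $(-1)^h$, where $h$ is the number of beads jumped.
\end{lemma}

There are three equivalent ways to say that one ribbon lies further along than another.

\begin{lemma}
\label{lem:tails}
Let $\rho \subset \rho' \subset \rho''$ be partitions such that $\rho'/\rho$ and $\rho''/\rho'$ are ribbons, with tails $(i,j)$ and $(i',j')$ respectively. The conditions $i' \leq i$, \ $j' > j$, and $j' - i' > j - i$ are equivalent.
\end{lemma}

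\begin{proof}
We have $j = \rho_i + 1$ and $j' = \rho'_{i'} + 1$. If $i' \leq i$ then $j' \geq \rho'_i + 1 > j$, so all three conditions hold. If $i' > i$ then $\rho'/\rho$ misses row $i'$. Hence $j' = \rho_{i'} + 1 \leq j$, and all three fail.
\end{proof}

Consider an acyclic directed graph with commuting edge weights and finitely many paths between any two vertices. The weight of a path is the product of its edge weights, and paths of length zero are allowed.

\begin{theorem}
\label{thm:lgv}
{\em (Lindstr\"om, Gessel--Viennot \cite{Lindstrom, GV})}
Let $S_1, \dots, S_N$ be distinct vertices and let $S'_1, \dots, S'_N$ be distinct vertices. Let $g_{ab}$ be the total weight of the paths from $S_b$ to $S'_a$. Then $\det(g_{ab})$ is the sum of $\sign(\pi) \prod_b \mathrm{weight}(P_b)$ over all $\pi \in \symm_N$ and all families of vertex-disjoint paths $P_b$ from $S_b$ to $S'_{\pi(b)}$.
\end{theorem}

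\subsection{Representation theory and symmetric functions}
Our reference is \cite[Ch.~I]{Macdonald}. Let $V^\lambda$ be the irreducible $\symm_n$-module with character $\chi^\lambda$. The element $[\symm_\mu]_+/\mu!$ projects $V^\lambda$ onto its $\symm_\mu$-invariants. By Young's rule, the invariants have dimension $K_{\lambda,\mu}$, the number of semistandard tableaux of shape $\lambda$ and content $\mu$. So \eqref{eq:coset-sum} vanishes unless $\lambda$ dominates the decreasing rearrangement of $\mu$, and in particular unless $\lambda$ has at most $r$ rows. The sum of all transpositions acts on $V^\lambda$ by the scalar $\sum_{(i,j) \in \lambda} (j-i)$.

The Schur and power sum symmetric functions are related by Frobenius' formula
\begin{equation}
\label{eq:frobenius}
s_\lambda = \frac{1}{n!} \sum_{g \, \in \, \symm_n} \chi^\lambda(g) \, p_{\cyc(g)},
\end{equation}
where $\cyc(g)$ is the cycle type of $g$. In $N$ variables we have the bialternant formula
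\begin{equation}
\label{eq:bialternant}
s_\lambda(x_1, \dots, x_N) = \frac{\det \big( x_a^{\lambda_b + N - b} \big)}{\Delta(x)}, \qquad \Delta(x) := \prod_{a < b} (x_a - x_b).
\end{equation}
For a square matrix $Y$, let $s_\lambda(Y)$ be the value of $s_\lambda$ at the eigenvalues of $Y$. This is the polynomial in the entries of $Y$ obtained from \eqref{eq:frobenius} by substituting $p_j \mapsto \tr(Y^j)$. The Cauchy identity becomes
\begin{equation}
\label{eq:cauchy}
\sum_\lambda s_\lambda(x) \, s_\lambda(Y) = \prod_i \frac{1}{\det(1 - x_i Y)}.
\end{equation}

\subsection{Vector partition functions}
Let $r \geq 2$, let $\epsilon_1, \dots, \epsilon_r$ be the standard basis of $\RR^r$, and let $H := \{ \gamma \in \RR^r : |\gamma| = 0 \}$. Let $X$ be a finite list of vectors $\epsilon_u - \epsilon_v$ with $u < v$, in which each such vector occurs at least once. The {\em vector partition function} $\PP_X$ and the {\em zonotope} $Z(X)$ are defined by
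\[
\sum_\gamma \PP_X(\gamma) \, t^{-\gamma} = \prod_{\alpha \, \in \, X} \frac{1}{1 - t^{-\alpha}}, \qquad Z(X) := \sum_{\alpha \, \in \, X} [0,1] \cdot \alpha.
\]
The hyperplanes of $H$ spanned by members of $X$ are those given by $\gamma_J = 0$ for $\varnothing \neq J \subsetneq [r]$. A {\em tope} is a connected component of their complement in $H$.

\begin{theorem}
\label{thm:zonotope}
{\em (Dahmen--Micchelli \cite{DM}, Szenes--Vergne \cite{SV})}
For each tope $\tau$, there is a polynomial of degree at most $\# X - (r-1)$ which agrees with $\PP_X$ at every integer point of $\tau - Z(X)$.
\end{theorem}

We indicate how this form follows from the literature. If $\tau$ misses the cone spanned by $X$, then so does $\tau - Z(X)$, and the polynomial is zero. Otherwise $\tau$ lies in a chamber of that cone, and \cite[Thm.~0.2]{SV} gives an exponential-polynomial which agrees with $\PP_X$ on $\tau - Z(X)$. Since $X$ is unimodular, $\PP_X$ is a polynomial of the stated degree on the chamber \cite{DM, Sturmfels}. The two expressions agree at the integer points of an open cone, and hence at all integer points of $H$.

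\section{Parabolic cosets and balanced matrices}
\label{sec:Cosets}

An $r \times r$ matrix $M$ of nonnegative integers is {\em balanced} if, for each $v$, row $v$ and column $v$ have the same sum. We call this sum $d_v(M)$, and write $d(M) := (d_1(M), \dots, d_r(M))$ and $|M| := |d(M)|$. The matrix $M(w,\mu)$ of \eqref{eq:matrix} is balanced with $d(M) = \mu$, and every balanced matrix has this form.

Let $Y = (y_{uv})$ be an $r \times r$ matrix of variables and put $Y^M := \prod_{u,v} y_{uv}^{M_{uv}}$. The next result is a form of Littlewood's correspondence between immanants and Schur functions; see \cite[Ch.~VI]{Littlewood} and \cite{GJ}. We include the short proof.

\begin{proposition}
\label{prop:littlewood}
The evaluation $\chi^\lambda(w \cdot [\symm_\mu]_+)$ depends only on $\lambda$ and $M = M(w,\mu)$. If we denote it by $\chi^\lambda[M]$, then
\[
s_\lambda(Y) = \sum_{M} \chi^\lambda[M] \, \frac{Y^M}{M!},
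\]
where $M$ ranges over balanced matrices with $|M| = |\lambda|$.
\end{proposition}

\begin{proof}
Let $n = |\lambda|$. Expanding the traces in \eqref{eq:frobenius} gives
\[
s_\lambda(Y) = \frac{1}{n!} \sum_{\phi, \phi' : [n] \to [r]} \ \prod_{a=1}^n y_{\phi(a),\phi'(a)} \sum_{\substack{g \, \in \, \symm_n \\ \phi \circ g \, = \, \phi'}} \chi^\lambda(g).
\]
The product equals $Y^M$, where $M_{uv}$ counts those $a$ with $(\phi(a),\phi'(a)) = (u,v)$. The inner sum is empty unless $M$ is balanced. The $n!/M!$ pairs $(\phi,\phi')$ with a given matrix $M$ differ by relabelings of $[n]$. A relabeling conjugates the set of permutations $g$, so the inner sum depends only on $M$.

If $M = M(w,\mu)$, we may take $\phi(a)$ to be the index of the block containing $a$, and $\phi' = \phi \circ w$. Then $g$ ranges over $\symm_\mu w$. This coset is conjugate to $w \symm_\mu$, so the inner sum is \eqref{eq:coset-sum}.
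\end{proof}

Since $\chi^{(n)}[M] = d(M)!$, the case of \eqref{eq:cauchy} with a single variable $x_1 = 1$ is MacMahon's master theorem in the form
\begin{equation}
\label{eq:macmahon}
\frac{1}{\det(1 - Y)} = \sum_{L \text{ balanced}} \frac{d(L)!}{L!} \, Y^L.
\end{equation}

\begin{defn}
The {\em coset symmetric function} of a balanced matrix $M = M(w,\mu)$ is
\[
A_M := \sum_{g \, \in \, \symm_\mu} p_{\cyc(wg)} = \sum_{\lambda \, \vdash \, n} \chi^\lambda[M] \cdot s_\lambda.
\]
\end{defn}

For $\mu = (1^k,n-k)$ these are the atomic symmetric functions of \cite{HR}, which factor into a path part and a cycle part \cite[Prop.~4.7]{HR}. For general $\mu$ we factor the generating function instead, with a telescoping device familiar from combinatorial proofs of the master theorem \cite{CF}. Let $Y_v$ be the upper left $v \times v$ submatrix of $Y$, and set
\[
W_v(z) := \sum_{j \, \geq \, 0} \big( (Y_v)^j \big)_{vv} \, z^j.
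\]
This series enumerates closed walks which start at $v$ and stay inside $[v]$, where a step from $u$ to $u'$ has weight $y_{uu'} z$.

\begin{proposition}
\label{prop:factorization}
We have
\[
\sum_{M \text{ balanced}} A_M \, \frac{Y^M}{M!} = \prod_{v \, = \, 1}^r \ \prod_{i} W_v(x_i).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:littlewood} and \eqref{eq:cauchy}, the left side is $\prod_i \det(1 - x_i Y)^{-1}$. The series $W_v(z)$ is the $(v,v)$ entry of $(1 - zY_v)^{-1}$. By Cramer's rule it equals $\det(1 - z Y_{v-1})/\det(1 - z Y_v)$, where the empty determinant is $1$. The product over $v$ telescopes.
\end{proof}

\section{Parabolic Murnaghan--Nakayama rule}
\label{sec:Rule}

\subsection{Excursion tableaux}
An {\em excursion of level $v$} is a word $v \, u_1 \cdots u_{j-1}$ over $[r]$ of length $j \geq 1$ in which every $u_i$ is less than $v$. Its {\em steps} are the $j$ pairs
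\[
(v,u_1), \ (u_1,u_2), \ \dots, \ (u_{j-1},v).
\]
The excursion $v$ of length one has the single step $(v,v)$.

\begin{defn}
\label{def:tableau}
An {\em excursion tableau} $T$ is a standard ribbon tableau, together with a filling of its boxes by letters from $[r]$, which satisfies the following conditions.
\begin{enumerate}[label=(E\arabic*)]
\item Each ribbon, read from its tail, is an excursion. The level of this excursion is the {\em level} of the ribbon.
\item The ribbons are added in weakly increasing order of level. Among ribbons of the same level, the columns of the tails strictly increase.
\item If two boxes on one diagonal belong to ribbons of the same level, they hold different letters.
\end{enumerate}
The {\em matrix} $M(T)$ has as its $(u,v)$ entry the total number of steps $(u,v)$ in the ribbons of $T$.
\end{defn}

Shapes are not skew unless we say so. The matrix $M(T)$ is balanced, and $d_v(M(T))$ is the number of times the letter $v$ appears in $T$.

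\begin{figure}
\begin{center}
\begin{tikzpicture}[scale = 0.62]
\begin{scope}[line width = 12pt, black!15, line cap = round, line join = round]
\draw (1,-1) -- (1.01,-1);
\draw (2,-1) -- (2.01,-1);
\draw (1,-2) -- (1.01,-2);
\draw (2,-2) -- (3,-2) -- (3,-1);
\draw (1,-3) -- (2,-3);
\draw (4,-2) -- (4,-1) -- (5,-1);
\draw (9,-2) -- (9,-1) -- (10,-1);
\draw (10,-2) -- (11,-2) -- (11,-1);
\end{scope}
\cell{1}{1}{\mathbf{1}} \cell{1}{2}{\mathbf{1}} \cell{1}{3}{1} \cell{1}{4}{1} \cell{1}{5}{2}
\cell{2}{1}{\mathbf{2}} \cell{2}{2}{\mathbf{2}} \cell{2}{3}{1} \cell{2}{4}{\mathbf{3}}
\cell{3}{1}{\mathbf{3}} \cell{3}{2}{2}
\cell{1}{9}{1} \cell{1}{10}{1} \cell{1}{11}{1}
\cell{2}{9}{\mathbf{2}} \cell{2}{10}{\mathbf{2}} \cell{2}{11}{1}
\end{tikzpicture}
\end{center}
\caption{An excursion tableau (left) and a filling which violates (E3) (right). Tails are in bold.}
\label{fig:tableau}
\end{figure}

\begin{example}
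The tableau on the left of Figure~\ref{fig:tableau} has ribbons $1, \, 1, \, 2, \, 211, \, 32, \, 312$, in this order. It has shape $(5,4,2)$, sign $+1$, and matrix
\[
M(T) = \begin{pmatrix} 3 & 2 & 0 \\ 1 & 1 & 2 \\ 1 & 1 & 0 \end{pmatrix}.
\]
The filling on the right satisfies (E1) and (E2). It fails (E3), because both of its level $2$ ribbons have the letter $1$ on diagonal $1$.
\end{example}

\begin{theorem}
\label{thm:rule}
{\em (Parabolic Murnaghan--Nakayama rule)}
For every balanced matrix $M$ we have
\[
A_M = M! \cdot \sum_{M(T) \, = \, M} \sign(T) \cdot s_{\shape(T)},
\]
where the sum is over excursion tableaux. Equivalently, for every partition $\lambda$,
\[
s_\lambda(Y) = \sum_{\shape(T) \, = \, \lambda} \sign(T) \cdot Y^{M(T)}.
\]
\end{theorem}

The two forms are equivalent by Proposition~\ref{prop:littlewood}. The second extends the tableau formula for Schur polynomials from diagonal matrices to all matrices. We look at some special cases before giving the proof.

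\begin{example}
Let $\mu = (2,2)$ and $w = (2 \, 3)$, so that every entry of $M$ is $1$. There are ten excursion tableaux with this matrix. We group them by their sequence of excursions.
\[
\begin{array}{l|l}
\text{excursions} & \text{signed shapes} \\ \hline
1, \ 21, \ 2 & s_4 - s_{211} \\
1, \ 2, \ 21 & s_4 + s_{31} - s_{22} \\
211, \ 2 & s_4 - s_{31} - s_{22} + s_{211} \\
2, \ 211 & s_4
\end{array}
\]
The total is $4 s_4 - 2 s_{22}$. This agrees with $A_M = p_{211} + 2 p_{31} + p_4$.
\label{ex:small}
\end{example}

\begin{example}
\label{ex:special}
The three rules mentioned in the introduction arise as follows.
\begin{enumerate}
\item If $w = 1$ then $M$ is diagonal, so every ribbon is a single box. Condition (E2) says that $T$ is semistandard, and (E3) follows from it. We obtain $\chi^\lambda[M] = \mu! \cdot K_{\lambda,\mu}$.
\item If $\mu = (1^n)$, the excursions are the cycles of $w$, each written with its largest element first. Condition (E2) fixes the order in which they are added, and (E3) is vacuous. This is the Murnaghan--Nakayama rule.
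\item If $\mu = (1^k,n-k)$, the coset consists of the extensions of a partial permutation with domain $[k]$. Its cycles are the excursions of level at most $k$. Each of its paths $a_1 \to \cdots \to a_j$ gives the excursion $(k+1) \, a_1 \cdots a_{j-1}$. Condition (E2) on level $k+1$ is the monotonic condition of \cite[Def.~5.9]{HR}, and it implies (E3). This is the rule \cite[Cor.~6.3]{HR}, with the cycles added before the paths; see Remark~\ref{rmk:order}. The factorials in that rule count the ways to assign paths to ribbons of the same size.
\end{enumerate}
\end{example}

\subsection{Layers and disjoint paths}
A {\em $v$-layer} is an excursion tableau of skew shape in which every ribbon has level $v$. We allow a layer to be empty. The following lemma is the main step. Its proof plays the role of the involution on word arrays in \cite[\S 5]{HR}.

\begin{lemma}
\label{lem:layer}
Work in the variables $x_1, \dots, x_N$, and let all partitions have at most $N$ rows. For any partition $\rho$ and any $v \in [r]$,
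\[
s_\rho \cdot \prod_{i \, = \, 1}^N W_v(x_i) = \sum_\lambda \ \sum_{U} \sign(U) \, Y^{M(U)} \cdot s_\lambda,
\]
where $U$ ranges over $v$-layers of shape $\lambda/\rho$.
\end{lemma}

\begin{proof}
Multiply the left side by $\Delta(x)$. By \eqref{eq:bialternant} the result is $\det \big( x_a^{\rho_b + N - b} \, W_v(x_a) \big)$. Extracting the coefficient of $\prod_a x_a^{\lambda_a + N - a}$, we see that the coefficient of $s_\lambda$ on the left side is
\begin{equation}
\label{eq:toeplitz}
\det \Big( [z^{(\lambda_a - a) - (\rho_b - b)}] \, W_v(z) \Big)_{1 \leq a,b \leq N}.
\end{equation}

Consider the directed graph on $\ZZ \times [v]$ with an edge $(c,u) \to (c+1,u')$ of weight $y_{uu'}$ for all $c \in \ZZ$ and $u,u' \in [v]$. Put
\[
S_b := (\rho_b - b + 1, \, v), \qquad S'_a := (\lambda_a - a + 1, \, v).
\]
The $(a,b)$ entry in \eqref{eq:toeplitz} is the total weight of the paths from $S_b$ to $S'_a$. By Theorem~\ref{thm:lgv}, the determinant is a signed sum over vertex-disjoint families of paths. We match these families with the $v$-layers of shape $\lambda/\rho$.

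{\em From paths to layers.} Given a vertex-disjoint family, cut each path at every vertex with second coordinate $v$. Each resulting piece has the form
\begin{equation}
\label{eq:piece}
(c,v) \to (c+1,u_1) \to \cdots \to (c+j-1,u_{j-1}) \to (c+j,v) \qquad (u_1, \dots, u_{j-1} < v).
\end{equation}
Different pieces have different starting positions $c$. Begin with the beads of $\rho$, one at the start of each path, and process the pieces in increasing order of $c$. For the piece \eqref{eq:piece}, move the bead of its path from $c$ to $c+j$.

This move is legal. The bead is at $c$, because the earlier pieces of its path have been processed and the later ones have not. Any other bead is at a position $c'$ such that $(c',v)$ lies on a different path, so the position $c+j$ is vacant. By Lemma~\ref{lem:beads}, the move adds a ribbon on the diagonals $c, \dots, c+j-1$. We fill this ribbon with $v \, u_1 \cdots u_{j-1}$, starting at the tail.

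When all pieces have been processed, the beads are those of $\lambda$. Condition (E1) holds by construction. The diagonals of the tails increase, so Lemma~\ref{lem:tails} gives (E2). The map which sends a box to the pair (diagonal, letter) is a bijection onto the non-final vertices of the paths, so (E3) holds.

{\em From layers to paths.} Given a $v$-layer, follow each bead as the ribbons are added. A ribbon with word $v \, u_1 \cdots u_{j-1}$ and tail on diagonal $c$ determines the piece \eqref{eq:piece}. Concatenating the pieces which belong to one bead gives a path from some $S_b$ to some $S'_a$. We check that these $N$ paths are vertex-disjoint.

A visit to $(c,u)$ with $u < v$ comes from a box on diagonal $c$ holding the letter $u$. By (E3) there is at most one such box. Suppose next that two paths visit $(c,v)$. Then two different beads occupy the position $c$, necessarily at different times. So one ribbon moves a bead away from $c$, and a later ribbon moves a bead onto $c$. The first has its tail on diagonal $c$ and the second has its tail on a smaller diagonal. This contradicts (E2) and Lemma~\ref{lem:tails}.

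The two constructions are mutually inverse, since in both the pieces are ordered by their starting positions. The edges of the piece \eqref{eq:piece} are the steps of its excursion, so the family matched with $U$ has weight $Y^{M(U)}$. A bead which jumps $h$ other beads changes their left-to-right order by $h$ adjacent transpositions. By Lemma~\ref{lem:beads}, the permutation in Theorem~\ref{thm:lgv} therefore has sign equal to $\sign(U)$.
\end{proof}

\subsection{Proof of the parabolic Murnaghan--Nakayama rule}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
An excursion tableau is the same as a chain $\varnothing = \lambda^{(0)} \subseteq \lambda^{(1)} \subseteq \cdots \subseteq \lambda^{(r)}$ together with a $v$-layer of shape $\lambda^{(v)}/\lambda^{(v-1)}$ for each $v$. Signs multiply over the layers, and matrices add. Take $N \geq |M|$, start from $s_\varnothing = 1$, and apply Lemma~\ref{lem:layer} for $v = 1, \dots, r$ in turn. This gives
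\[
\prod_{v \, = \, 1}^r \ \prod_{i \, = \, 1}^N W_v(x_i) = \sum_T \sign(T) \, Y^{M(T)} \cdot s_{\shape(T)}(x_1, \dots, x_N).
\]
By Proposition~\ref{prop:factorization}, the coefficient of $Y^M$ on the left is $A_M/M!$.
\end{proof}

\begin{remark}
\label{rmk:order}
The $r$ factors in this proof commute. So the rule stays true if the layers are stacked in any other fixed order. Putting level $k+1$ first in Example~\ref{ex:special}(3) gives the order used in \cite{HR}.
\end{remark}

\section{Stability}
\label{sec:Stability}

\subsection{One growing block}
In this subsection $M$ is a balanced matrix with $M_{rr} = 0$. Write $d_v := d_v(M)$ and $k := d_1 + \cdots + d_{r-1}$. For $n \geq k + d_r$, let $M_n$ be obtained from $M$ by changing the $(r,r)$ entry to $n - k - d_r$. The block sizes of $M_n$ are $(d_1, \dots, d_{r-1}, n-k)$.

Adapting the terminology of \cite[\S 6.2]{HR}, we call an excursion tableau $T_0$ {\em frozen} for $M$ if the letter $r$ does not occur in its first row and $M(T_0)_{uv} \leq M_{uv}$ for all $(u,v) \neq (r,r)$. We attach the following data to $T_0$. None of them depends on $n$.
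\begin{itemize}
\item The partition $\rho(T_0)$ is the shape of $T_0$ with its first row removed.
\item The number $f(T_0)$ counts the ribbons of level $r$, and $b(T_0)$ counts those among them of size greater than $1$.
\item The number $\ext(T_0)$ counts sequences of level $r$ excursions of length greater than $1$ which together use each step $(u,v) \neq (r,r)$ exactly $M_{uv} - M(T_0)_{uv}$ times.
\end{itemize}
A level $r$ excursion of length greater than $1$ has exactly one step $(r,u)$ with $u < r$. So each sequence counted by $\ext(T_0)$ has $d_r - b(T_0)$ terms.

\begin{theorem}
\label{thm:one-block}
Let $M$, $k$, and $M_n$ be as above.
\begin{enumerate}
\item Every frozen tableau $T_0$ has at most $2k$ boxes and satisfies $|\rho(T_0)| \leq k$. In particular, there are finitely many frozen tableaux.
\item For all $n \geq k + d_r$ and all $\rho$ such that $\rho[n]$ is a partition,
\begin{equation}
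\label{eq:one-block}
\chi^{\rho[n]}[M_n] = M! \cdot (n - k - d_r)! \cdot \sum_{T_0} \sign(T_0) \cdot \ext(T_0) \cdot \binom{n - k - f(T_0)}{d_r - b(T_0)},
\end{equation}
where $T_0$ ranges over frozen tableaux with $\rho(T_0) = \rho$ and $f(T_0) \leq n-k$.
\item Let $|\rho| \leq k$. For $n \geq k + \max(d_r,\rho_1)$, the sum in \eqref{eq:one-block} is a polynomial in $n$ of degree at most $\min(d_r, \, k - |\rho|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T_0$ be frozen with $\rho = \rho(T_0)$. Let $k_0$ be the number of its boxes which hold a letter less than $r$. The inequalities on $M(T_0)$ give $k_0 \leq k$. The letter $r$ occurs only in the tails of level $r$ ribbons. These tails lie in distinct columns and below the first row, so
\begin{equation}
\label{eq:f-bound}
f(T_0) \leq \rho_1.
\end{equation}
Also, $T_0$ has $k_0 + f(T_0)$ boxes and at least $f(T_0)$ columns, so
\begin{equation}
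\label{eq:rho-bound}
|\rho| \leq k_0 \leq k.
\end{equation}
These two bounds prove (1).

For (2), let $T$ be an excursion tableau with $M(T) = M_n$. Consider its level $r$ ribbons whose tails are in the first row. They lie entirely in that row, and by (E2) and Lemma~\ref{lem:tails} they are the last ribbons of $T$. Removing them leaves a frozen tableau $T_0$ with the same sign as $T$ and the same shape below the first row.

Conversely, we may append any sequence of level $r$ excursions to the first row of a frozen tableau. The new boxes lie in new columns and on new diagonals, so (E2) and (E3) still hold. The result has matrix $M_n$ precisely when two conditions are met. The appended sequence must have $n - k - f(T_0)$ terms, and its terms of length greater than $1$ must form one of the sequences counted by $\ext(T_0)$. The binomial coefficient in \eqref{eq:one-block} chooses the positions of these terms. Since $M_n! = M! \cdot (n-k-d_r)!$, part (2) follows from Theorem~\ref{thm:rule}.

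For (3), note that $n \geq k + \rho_1 \geq |\rho| + \rho_1$, so $\rho[n]$ is a partition. By \eqref{eq:f-bound}, the condition $f(T_0) \leq n-k$ is automatic. The index set in \eqref{eq:one-block} is therefore independent of $n$, and each binomial coefficient is a polynomial in $n$ of degree $d_r - b(T_0) \leq d_r$. Suppose $\ext(T_0) \neq 0$. Each of the $d_r - b(T_0)$ excursions in a sequence counted by $\ext(T_0)$ uses at least one of the remaining $k - k_0$ letters less than $r$. Hence $d_r - b(T_0) \leq k - k_0 \leq k - |\rho|$ by \eqref{eq:rho-bound}.
\end{proof}

The inequality $n \geq k + d_r$ only says that the matrix $M_n$ exists. For a partial permutation $(I,J)$ of size $k$ we have $k + d_r = \#(I \cup J)$, so Theorem~\ref{thm:one-block} contains \cite[Thm.~6.7]{HR}. The next example shows that the threshold $n \geq k + \rho_1$ cannot be lowered.

\begin{example}
Let $r = k+1$ and $M = \diag(1, \dots, 1, 0)$, and take $\rho = (j)$ with $1 \leq j < k$. The sum in \eqref{eq:one-block} is the Kostka number of shape $(n-j,j)$ and content $(n-k,1^k)$. A semistandard tableau of this kind is determined by which $j$ of the $k$ unrepeated letters lie in the second row. For $n \geq k+j$ all $\binom{k}{j}$ choices are valid. For $n = k+j-1$, the choice of the $j$ smallest letters is not.
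\end{example}

\subsection{A Kostant-type formula}
From now on $r \geq 2$, and $M$ is a balanced matrix {\em with zero diagonal}. Write $d := d(M)$ and $e := |M|$. For a partition $\lambda$ with at most $r$ rows and $\mu \in \ZZ^r$ with $|\mu| = |\lambda|$, define
\[
\Phi_M(\lambda,\mu) :=
\begin{cases}
\dfrac{\chi^\lambda[M + \diag(\mu - d)]}{(\mu - d)!} & \text{if $\mu_v \geq d_v$ for all $v$,} \\[2mm]
0 & \text{otherwise.}
\end{cases}
\]
This is the function $\Phi$ of the introduction. Rename the diagonal entries of $Y$ as $t_v := y_{vv}$. We regard $s_\lambda(Y)$ as a polynomial in the off-diagonal entries, so that $[Y^M] \, s_\lambda(Y)$ is a polynomial in $t_1, \dots, t_r$. Proposition~\ref{prop:littlewood} says that
\begin{equation}
\label{eq:phi-coefficient}
\Phi_M(\lambda,\mu) = [t^\mu] \ \Big( M! \cdot t^d \cdot [Y^M] \, s_\lambda(Y) \Big).
\end{equation}

All of the dependence on $M$ will be carried by one polynomial in variables $\ell_1, \dots, \ell_r$ and $q_{iv}$ for $i \neq v$.

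\begin{defn}
\label{def:Q}
Let $\mathbf{L} = (L^1, \dots, L^r)$ range over the $r$-tuples of balanced matrices with sum $M$, and abbreviate $a_{iv} := d_v(L^i)$. Set
\begin{multline*}
Q_M(\ell;q) := M! \cdot \sum_{\mathbf{L}} \ \prod_{i} \frac{d(L^i)!}{L^i!} \cdot \prod_{i \neq v} (-q_{vi})^{a_{iv}} \\
\times [\zeta_1^{a_{11}} \cdots \zeta_r^{a_{rr}}] \ \frac{\prod_i (1 + \zeta_i)^{\ell_i} \ \prod_{i < j} (1 + q_{ij} \zeta_i + q_{ji} \zeta_j)}{\prod_{i \neq v} (1 + q_{iv} \zeta_i)^{1 + a_{iv}}},
\end{multline*}
where the fraction is expanded as a power series in $\zeta_1, \dots, \zeta_r$.
\end{defn}

In this power series, the coefficient of a monomial of degree $j$ is a polynomial in $(\ell,q)$ of degree at most $j$. Since $\sum_{i,v} a_{iv} = e$, it follows that
\begin{equation}
\label{eq:Q-degree}
Q_M(\ell;q) \text{ has total degree at most $e$.}
\end{equation}
Let $\symm_r$ act on $\RR^r$ by permuting coordinates, and put $\delta := (r-1, \dots, 1, 0)$.

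\begin{lemma}
\label{lem:residue}
After the substitution $q_{iv} = t_i/(t_i - t_v)$, we have the identity of rational functions
\[
M! \cdot t^d \cdot [Y^M] \, s_\lambda(Y) = \sum_{\sigma \, \in \, \symm_r} \sign(\sigma) \, \frac{t^{\sigma(\lambda + \delta)}}{\Delta(t)} \, Q_M(\sigma(\lambda + \delta);q).
\]
\end{lemma}

\begin{proof}
We may take $t_1, \dots, t_r$ to be distinct nonzero complex numbers. Choose a small circle $\Gamma_i$ around each $t_i$. When the off-diagonal entries of $Y$ are small enough, $Y$ has exactly one eigenvalue $\theta_i$ inside each $\Gamma_i$. For $\ell \in \ZZ_{\geq 0}^r$, put
\[
F(\ell) := \frac{(-1)^{\binom{r}{2}}}{(2 \pi \sqrt{-1})^r} \oint_{\Gamma_1} \cdots \oint_{\Gamma_r} \frac{z^\ell \, \Delta(z)}{\prod_i \det(z_i - Y)} \, dz_1 \cdots dz_r,
\]
where $z_i$ runs over $\Gamma_i$. We have $\prod_{i \neq j} (\theta_i - \theta_j) = (-1)^{\binom{r}{2}} \Delta(\theta)^2$, so taking residues gives $F(\ell) = \theta^\ell/\Delta(\theta)$. By \eqref{eq:bialternant},
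\[
s_\lambda(Y) = \sum_{\sigma \, \in \, \symm_r} \sign(\sigma) \, F(\sigma(\lambda + \delta)).
\]
It is therefore enough to show that $M! \cdot t^d \cdot [Y^M] \, F(\ell) = t^\ell \, Q_M(\ell;q)/\Delta(t)$.

The integrand is holomorphic in the off-diagonal entries near zero, uniformly on the contours. So we may extract coefficients under the integral sign. Factor $z_i - t_v$ out of row $v$ of $z_i - Y$ for each $v$, and apply \eqref{eq:macmahon}. The result is
\[
\frac{1}{\det(z_i - Y)} = \sum_L \frac{d(L)!}{L!} \, Y^L \prod_v \frac{1}{(z_i - t_v)^{1 + d_v(L)}},
\]
where $L$ ranges over balanced matrices with zero diagonal. In the notation of Definition~\ref{def:Q} we have $d_v = \sum_i a_{iv}$. Hence $t^d \cdot [Y^M]$ of the integrand equals
\[
\sum_{\mathbf{L}} \ \prod_i \frac{d(L^i)!}{L^i!} \cdot z^\ell \, \Delta(z) \prod_{i,v} \frac{1}{z_i - t_v} \left( \frac{t_v}{z_i - t_v} \right)^{a_{iv}}.
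\]

Now substitute $z_i = t_i (1 + \zeta_i)$. The factor with $v = i$, together with $dz_i$, becomes $d\zeta_i/\zeta_i^{1 + a_{ii}}$. For $v \neq i$ and $j \neq i$ we have
\begin{gather*}
z_i - t_v = (t_i - t_v)(1 + q_{iv} \zeta_i), \qquad \frac{t_v}{z_i - t_v} = \frac{-q_{vi}}{1 + q_{iv} \zeta_i}, \\
z_i - z_j = (t_i - t_j)(1 + q_{ij} \zeta_i + q_{ji} \zeta_j).
\end{gather*}
The factors $t_i^{\ell_i}$, $t_i - t_j$, and $(t_i - t_v)^{-1}$ combine to give
\[
\frac{t^\ell \, \Delta(t)}{\prod_{i \neq v} (t_i - t_v)} = (-1)^{\binom{r}{2}} \, \frac{t^\ell}{\Delta(t)}.
\]
What remains is the coefficient extraction in Definition~\ref{def:Q}.
\end{proof}

Write $Q_M(\ell;q) = \sum_C Q_{M,C}(\ell) \prod_{u \neq v} q_{uv}^{C_{uv}}$. Here $C$ ranges over $r \times r$ matrices of nonnegative integers with zero diagonal. By \eqref{eq:Q-degree}, only those $C$ whose entries have sum $|C| \leq e$ occur, and $\deg Q_{M,C} \leq e - |C|$. Let $X_C$ be the list which contains $\epsilon_u - \epsilon_v$ exactly $1 + C_{uv} + C_{vu}$ times for each $u < v$. Put
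\[
\beta_C := \sum_{u < v} C_{vu} \, (\epsilon_u - \epsilon_v), \qquad \sign(C) := (-1)^{\sum_{u < v} C_{vu}}.
\]

\begin{theorem}
\label{thm:kostant}
For every partition $\lambda$ with at most $r$ rows and every $\mu \in \ZZ^r$ with $|\mu| = |\lambda|$,
\[
\Phi_M(\lambda,\mu) = \sum_{\sigma \, \in \, \symm_r} \ \sum_{|C| \, \leq \, e} \sign(\sigma) \, \sign(C) \cdot Q_{M,C}(\sigma(\lambda + \delta)) \cdot \PP_{X_C} \big( \sigma(\lambda + \delta) - \delta - \mu - \beta_C \big).
\]
\end{theorem}

\begin{proof}
Expand the identity of Lemma~\ref{lem:residue} in the region $|t_1| > \cdots > |t_r| > 0$. For $u < v$ and $\alpha = \epsilon_u - \epsilon_v$ we have
\[
q_{uv} = \frac{1}{1 - t^{-\alpha}}, \qquad q_{vu} = \frac{-t^{-\alpha}}{1 - t^{-\alpha}}, \qquad \frac{1}{t_u - t_v} = \frac{t_u^{-1}}{1 - t^{-\alpha}}.
\]
Therefore
\[
\frac{t^\ell}{\Delta(t)} \prod_{u \neq v} q_{uv}^{C_{uv}} = \sign(C) \cdot t^{\ell - \delta - \beta_C} \sum_\gamma \PP_{X_C}(\gamma) \, t^{-\gamma}.
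\]
Take the coefficient of $t^\mu$ and use \eqref{eq:phi-coefficient}.
\end{proof}

For $M = 0$ we have $Q_M = 1$, and this is Kostant's formula for $K_{\lambda,\mu}$. The next example covers the cosets of \cite{DG, Dunkl}, with no restriction on $\lambda$.

\begin{example}
\label{ex:cycle}
Let $S \subseteq [r]$ have at least two elements, and let $w$ be a cycle with one entry in $B_v$ for each $v \in S$ and no other entries. Then $M$ is the adjacency matrix of a directed cycle on $S$. In Definition~\ref{def:Q}, one $L^i$ equals $M$ and the others vanish. This gives
\[
Q_M = \sum_{i \, \in \, S} \Big( \ell_i - \sum_{v \, \in \, S - \{i\}} q_{iv} \Big) \prod_{v \, \in \, S - \{i\}} (-q_{vi}) \ + \ \sum_{i \, \notin \, S} \ \prod_{v \, \in \, S} (-q_{vi}).
\]
For $r = 2$ we get $Q_M = 2 q_{12} q_{21} - \ell_1 q_{21} - \ell_2 q_{12}$. If $\lambda_1 \geq \mu_1, \mu_2$, only $\sigma = 1$ contributes. Writing $j := \lambda_1 - \mu_1$, we find
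\[
\Phi_M(\lambda,\mu) = -j(j+1) + (\lambda_1 + 1) j - \lambda_2 (j+1) = \mu_1 \mu_2 - \lambda_2 (\lambda_1 + 1).
\]
For $\mu = (2,2)$ this takes the values $4, 0, -2$ found in Example~\ref{ex:small}.
\end{example}

\subsection{Polynomiality on chambers}
Inside the vector space $\{ (\lambda,\mu) \in \RR^r \times \RR^r : |\lambda| = |\mu| \}$, the Kostka cone $\KK_r$ is defined by
\[
\lambda_1 \geq \cdots \geq \lambda_r \geq 0, \qquad \mu_J \leq \lambda_1 + \cdots + \lambda_{\# J} \quad \text{for all } J \subseteq [r].
\]
By Young's rule, $\Phi_M$ vanishes outside $\KK_r$. A {\em wall} is a hyperplane $\lambda_I = \mu_J$ with $0 < \# I = \# J < r$. A {\em chamber} is a connected component of the interior of $\KK_r$ with the walls removed. Chambers are open convex cones, and their closures cover $\KK_r$.

\begin{theorem}
\label{thm:chambers}
Let $M$ be a balanced $r \times r$ matrix with zero diagonal, and let $e = |M|$.
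\begin{enumerate}
\item For each chamber $\ccc$, there is a polynomial of degree at most $e + \binom{r-1}{2}$ which agrees with $\Phi_M$ at every integer point of the closure $\overline{\ccc}$.
\item There is a chamber, independent of $M$, for which this polynomial has degree exactly $e + \binom{r-1}{2}$.
\end{enumerate}
\end{theorem}

The arguments of the partition functions in Theorem~\ref{thm:kostant} are shifted by $\sigma \delta - \delta - \beta_C$. One would expect these shifts to spoil polynomiality in a strip around each wall, of a width depending on $M$. We will see that they always fit inside the zonotope of Theorem~\ref{thm:zonotope}.

\begin{proof}
We begin with (1). Fix $\sigma$ and $C$. For each $J$, the quantity $(\sigma \lambda - \mu)_J$ equals $\lambda_I - \mu_J$ for a fixed set $I$ of the same size as $J$. So the linear map $(\lambda,\mu) \mapsto \sigma \lambda - \mu$ carries $\ccc$ into a single tope $\tau$.

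\smallskip
{\bf Claim:} {\em If $(\lambda,\mu) \in \overline{\ccc}$, then $\sigma(\lambda + \delta) - \delta - \mu - \beta_C$ lies in $\tau - Z(X_C)$.}
\smallskip

To prove this, let $Z_0 := \sum_{u < v} [0,1] \cdot (\epsilon_u - \epsilon_v)$. Since $\delta = \sum_{u < v} \epsilon_u$, the polytope $\delta - Z_0$ is the Minkowski sum of the segments joining $\epsilon_u$ to $\epsilon_v$ for $u < v$. In particular, it is invariant under $\symm_r$.

Choose a point $(\lambda',\mu') \in \ccc$ and write
\[
\lambda' - \sigma^{-1} \mu' = \sum_{i \, = \, 1}^{r-1} \kappa_i \, (\epsilon_i - \epsilon_{i+1}).
\]
Here $\kappa_i = \lambda'_1 + \cdots + \lambda'_i - \mu'_J$ for a set $J$ of size $i$, so $\kappa_i \geq 0$. After rescaling $(\lambda',\mu')$ we may assume that every $\kappa_i \leq 1$. Then $\delta - (\lambda' - \sigma^{-1} \mu')$ lies in $\delta - Z_0$, and so does its image under $\sigma$. This says that
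\[
\eta := \delta - \sigma \delta + \sigma \lambda' - \mu' \in Z_0.
\]
The list $X_C$ contains $C_{uv} + C_{vu}$ further copies of each $\epsilon_u - \epsilon_v$, so $\eta + \beta_C \in Z(X_C)$. Finally,
\[
\sigma(\lambda + \delta) - \delta - \mu - \beta_C = \big( \sigma(\lambda + \lambda') - (\mu + \mu') \big) - (\eta + \beta_C).
\]
The point $(\lambda + \lambda', \mu + \mu')$ lies in the open convex cone $\ccc$, so the first term on the right lies in $\tau$. This proves the Claim.

By the Claim and Theorem~\ref{thm:zonotope}, the partition function indexed by $(\sigma,C)$ in Theorem~\ref{thm:kostant} is a polynomial on the integer points of $\overline{\ccc}$. Its degree is at most
\[
\# X_C - (r-1) = \binom{r-1}{2} + |C|.
\]
Since $\deg Q_{M,C} \leq e - |C|$, part (1) follows.

For (2), consider the convex region on which $\lambda_1 > \cdots > \lambda_r > 0$ and $\mu_v > \lambda_2 + \cdots + \lambda_r$ for all $v$. On this region $\mu_J < \lambda_1$ for every proper subset $J$, so the region lies in the interior of $\KK_r$. It also meets no wall. Indeed, after replacing $I$ and $J$ by their complements we may assume $1 \notin I$, and then $\lambda_I < \mu_J$. The region therefore lies in one chamber. Let $P$ be the polynomial which (1) attaches to this chamber.

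Fix a partition $\rho$ with at most $r-1$ rows. For large $m$, take $n = rm$, $\lambda = \rho[n]$, and $\mu = (m, \dots, m)$. This point lies in the closure of our region. A semistandard tableau of shape $\lambda$ and content $\mu$ is determined by its part below the first row, which may be any semistandard tableau of shape $\rho$ with entries in $\{2, \dots, r\}$. Hence $K_{\lambda,\mu} = s_\rho(1^{r-1})$.

Choose $w$ with $M(w,\mu) = M + \diag(\mu - d)$ which fixes every element that it keeps in its own block. Then $w$ is a product of at most $e$ transpositions. Give $V^\lambda$ an invariant inner product, and let $\xi$ run over an orthonormal basis of the $\symm_\mu$-invariants. We have
\begin{equation}
\label{eq:trace}
P(\lambda,\mu) = \frac{\mu!}{(\mu - d)!} \sum_\xi \langle w \xi, \xi \rangle.
\end{equation}
A transposition inside a block fixes $\xi$. A transposition $s$ which joins two blocks has $m^2$ conjugates under $\symm_\mu$, and all of them move $\xi$ by the same distance. Summing over all transpositions $s'$ of $\symm_n$, we get
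\[
m^2 \, \| s \xi - \xi \|^2 \leq \sum_{s'} \| s' \xi - \xi \|^2 = 2 \bigg( \binom{n}{2} - \sum_{(i,j) \, \in \, \lambda} (j - i) \bigg) = O(m).
\]
By the triangle inequality, $\| w \xi - \xi \| \to 0$ as $m \to \infty$. So \eqref{eq:trace} is asymptotic to $s_\rho(1^{r-1}) \cdot m^e$.

Now $P(\rho[rm], (m, \dots, m))$ is a polynomial in $(\rho,m)$, obtained from $P$ by a linear substitution. We have shown that its coefficient of $m^e$ agrees on all partitions $\rho$ with
\[
s_\rho(1^{r-1}) = \prod_{1 \leq i < j \leq r-1} \frac{\rho_i - \rho_j + j - i}{j - i}.
\]
This has degree $\binom{r-1}{2}$ in $\rho$, so $\deg P \geq e + \binom{r-1}{2}$.
\end{proof}

The closures of the chambers are cones, so the polynomiality of stretched Kostka numbers extends to all cosets.

\begin{corollary}
For every integer point $(\lambda,\mu) \in \KK_r$, the function $j \mapsto \Phi_M(j \lambda, j \mu)$ is a polynomial on the nonnegative integers, of degree at most $e + \binom{r-1}{2}$.
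\end{corollary}

\section{Concluding Remarks}
\label{sec:Conclusion}

\subsection{Cancellation}
The rule of Theorem~\ref{thm:rule} is not cancellation-free, and we should not expect any rule in this generality to be. Ikenmeyer, Pak, and Panova \cite{IPP} proved that already $|\chi^\lambda(w)|$ is not in $\#\mathrm{P}$ unless the polynomial hierarchy collapses. Some of the cancellation may still be avoidable. In Example~\ref{ex:small}, two tableaux of shape $(2,1,1)$ occur, although Young's rule forces their total to be zero.

\begin{problem}
Find a rule with the three specializations of Example~\ref{ex:special} whose index set is empty whenever $K_{\lambda,\mu} = 0$.
\end{problem}

\subsection{Other chambers}
We determined the exact degree in Theorem~\ref{thm:chambers} for only one chamber. We also do not claim that the polynomial changes across every wall.

\begin{problem}
Does the polynomial of Theorem~\ref{thm:chambers} have degree $e + \binom{r-1}{2}$ on every chamber? Describe how it changes across a wall.
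\end{problem}

\subsection{Hecke algebras}
In the Iwahori--Hecke algebra of $\symm_n$, the analogue of $[\symm_\mu]_+$ is the sum of the standard basis elements $T_g$ over $g \in \symm_\mu$. The proof of Theorem~\ref{thm:rule} uses the commutativity of the entries of $Y$, so it does not carry over directly.

\begin{problem}
Find a statistic on excursion tableaux, or on a variant of them, which evaluates the irreducible characters of the Hecke algebra on $T_w \cdot \sum_{g \in \symm_\mu} T_g$.
\end{problem}

\end{document}
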